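\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{{\bf u}}
\newcommand{\vU}{{\bf U}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vW}{{\bf W}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\vS}{\mathbb{S}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^\tau\!\!\int_\Omega}
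\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Sin}{\Sigma_{\rm in}}

\title{Weak--strong uniqueness across congestion fronts for the two-phase compressible/incompressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier--Stokes system with a maximal density constraint in a bounded domain in two or three dimensions, with inflow-outflow boundary conditions. The pressure of a weak solution is only a measure. We prove that every finite energy weak solution coincides with a strong solution having the same data, as long as the latter exists. The strong solution may contain a moving front, which is crossed by mass and across which the pressure and the velocity gradient jump. The proof gives a H\"older stability estimate and an algebraic rate of convergence in the stiff pressure limit. Neither the size of the strong solution nor the sign of the boundary flux is restricted.
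\end{abstract}

\section{Introduction}

Fluid models with a maximal density are used to describe crowds, traffic and dense suspensions, see the survey \cite{Pe}. The fluid is compressible and pressureless where the density is below its bound, and incompressible where the bound is attained. We study the viscous model of Lions and Masmoudi \cite{LM}, in the form with a transported congestion density $\vr^*$ and an open boundary treated by Pokorn\'y, Wr\'oblewska-Kami\'nska and Zatorska \cite{PWZ}. In terms of $Z=\vr/\vr^*$, it reads
\begin{subequations}\label{sys}
\begin{gather}
\pt\vr+\Div(\vr\vu)=0,\qquad \pt Z+\Div(Z\vu)=0,\label{sys1}\\
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\pi-\Div\vS(\nabla\vu)=\vr(\vw-\omega\vu),\label{sys2}\\
0\le Z\le1,\qquad \pi\ge0,\qquad \pi(1-Z)=0\label{sys3}
\end{gather}
\end{subequations}
in $Q_T=(0,T)\times\Omega$, where $\Omega\subset\mathbb R^d$, $d=2,3$. The field $\vw$ and the constant $\omega\ge0$ are given ($\omega=1$ in \cite{PWZ}), and
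\[
\vS(\nabla\vu)=\mu(\nabla\vu+\nabla^t\vu)+\lambda\Div\vu\,\mathbb I,\qquad \mu>0,\quad\lambda\ge0,\quad \nu:=2\mu+\lambda .
\]
We prescribe the initial data $(\vr_0,Z_0,\vr_0\vu_0)$ and the boundary conditions
\begin{equation}\label{bc}
\vu=\vu_B\ \text{ on }[0,T]\times\partial\Omega,\qquad (\vr,Z)=(\vr_B,Z_B)\ \text{ on }\Sin:=\{\vu_B\cdot\vn<0\}.
\end{equation}

Weak solutions are obtained as limits of compressible flows with increasingly stiff pressure. Power laws are used in \cite{LM}, while \cite{BPZ,PZ,DMZ,PWZ} use singular laws such as
\begin{equation}\label{pie}
\pi_\ep(Z)=\ep\,\frac{Z^\alpha}{(1-Z)^\beta},\qquad \alpha,\beta>1,\quad \ep\to0 .
\end{equation}
These results rest on compactness. They give a convergent subsequence, and they do not say whether the limit is determined by the data.

For the free boundary itself, the closest results are due to Dalibard and Perrin and are one-dimensional. They analysed travelling fronts and their approximation by singular pressures in \cite{DP1}, and proved well-posedness and stability within a class of regular solutions in \cite{DP2}. For a fixed pressure law, weak--strong uniqueness follows from the relative energy method, see \cite{FJN}, \cite{FLN} for hard-sphere pressures and \cite{KNS} for inflow-outflow data. The constants in those arguments depend on the pressure law. To our knowledge, neither a weak--strong uniqueness principle for \eqref{sys} in the presence of a front, nor a rate of convergence for \eqref{pie} towards such a multi-dimensional flow, has been available. We prove both.

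The difficulty is the following. At a front where the fluid becomes congested, $\pi$ and $\Div\vu$ jump. Displacing the front by $\delta$ therefore changes them by $O(1)$ on a set of volume $\delta$. The pressure terms in the relative energy inequality are then of order $\delta$, whereas the relative energy is of order $\delta^2$, so Gronwall's lemma does not apply. Moreover, a weak solution has no front that could be compared with the strong one.

Our approach is to construct such a front. By \eqref{sys1}, the quantity $\nu\log Z$ changes along particle paths at the rate $(\pi-\nu\Div\vu)-\pi$. Thus it is the Skorokhod reflection at $0$ of a primitive of the effective viscous flux $\pi-\nu\Div\vu$. We show that, up to quadratic errors, such a primitive $s$ can be chosen in $L^\infty(0,T;H^1)$. We use $\{s=0\}$ as the front of the weak solution. With this choice the first order pressure terms cancel exactly against the first order part of the viscous dissipation (Lemma~\ref{Lcancel}).

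Several tools are borrowed. The representation of the effective viscous flux as a material derivative is classical, see \cite{Li}. We localise it with the Stokes pressure, following Wolf \cite{Wo}. Relative entropies with a shift are used for viscous shocks by Kang and Vasseur \cite{KV}. Correcting the velocity for a displaced jump of its gradient is an idea of Fischer and Hensel \cite{FH} for immiscible fluids.

\section{Main result}\label{Smain}

Let $\Omega$ be a bounded domain of class $C^2$ and let $\vw\in L^\infty(Q_T;\mathbb R^d)$. We assume that $\vu_B$ is the trace of a field $\vu_\infty\in C^1(\overline{Q_T};\mathbb R^d)$, and that $\vr_B$ and $Z_B$ are bounded. A number $\overline\vr>0$ is fixed. The subscript $\eta$ denotes convolution in $x$ with a standard mollifier, and we write
\[
\langle\pi,\varphi\rangle_\tau=\int_{[0,\tau]\times\Omega}\varphi\,{\rm d}\pi .
\]
The following definition covers both the limit system and its approximations.

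\begin{Definition}\label{Dweak}
Let $\kappa>0$. We call $(\vr,Z,\vu,\pi)$ a \emph{$\kappa$-solution} of \eqref{sys}--\eqref{bc} if the following conditions hold.
\begin{enumerate}
\item We have $0\le\vr\le\overline\vr$, $0\le Z\le1$, $\vr,Z\in C_{\rm weak}([0,T];L^2(\Omega))$,
\[
\tilde\vu:=\vu-\vu_\infty\in L^2(0,T;H^1_0(\Omega)),\qquad \vr|\vu|^2\in L^\infty(0,T;L^1(\Omega)),
\]
and $\pi$ is a non-negative Radon measure on $[0,T)\times\Omega$.
\item For $y=\vr,Z$, every $\tau\in[0,T]$, and every $\varphi\in C^1(\overline{Q_T})$ whose support meets $[0,T]\times\partial\Omega$ only in $\Sin$,
\begin{equation}\label{ce}
\Big[\iO y\varphi\Big]_0^\tau=\iQ(y\pt\varphi+y\vu\cdot\nabla\varphi)-\int_{\Sin\cap\{t<\tau\}}y_B\,\vu_B\cdot\vn\,\varphi .
\end{equation}
\item Equation \eqref{sys2} holds in the weak sense, with the initial datum $\vr_0\vu_0$, for all test functions in $C^1_c([0,T)\times\Omega;\mathbb R^d)$.
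\item For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{ei}
\begin{split}
\cD(\tau):=\kappa&-\Big[\iO\tfrac12\vr|\tilde\vu|^2\Big]_0^\tau-\iQ\vS(\nabla\vu):\nabla\tilde\vu-\langle\pi,\Div\vu_\infty\rangle_\tau\\
&+\iQ\vr(\vw-\omega\vu-\pt\vu_\infty-\vu\cdot\nabla\vu_\infty)\cdot\tilde\vu\ \ge0 .
\end{split}
\end{equation}
\item For every compact set $\mathcal K\subset[0,T)\times\Omega$,
\begin{equation}\label{compl}
\limsup_{\eta\to0}\ \pi_\eta\big(\mathcal K\cap\{(1-Z)_\eta\ge\kappa\}\big)\le\kappa .
\end{equation}
\end{enumerate}
A \emph{finite energy weak solution} is a quadruple which is a $\kappa$-solution for every $\kappa>0$.
\end{Definition}

\begin{Remark}
Items 1--3 imply that $\pi([0,\tau]\times\Omega)<\infty$ for $\tau<T$, see Lemma~\ref{Lpot}, so \eqref{ei} is meaningful. Since $\pi$ is a measure, the product $\pi(1-Z)$ is understood as the limit of $\pi_\eta(1-Z)_\eta$. If this limit vanishes, then \eqref{compl} holds for every $\kappa>0$ by Chebyshev's inequality. The same product is obtained by testing \eqref{sys2} with a localised $\nabla\Delta^{-1}Z$, as in \cite{PWZ}. We do not assume a local energy inequality or any regularity of $\{Z=1\}$. Vacuum and concentrations of $\pi$ in time are allowed.
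\end{Remark}

Next we describe the solutions used for comparison. We write $D=\pt+\vU\cdot\nabla$.

\begin{Definition}\label{Dstrong}
A solution $(r,Y,\vU,P)$ of \eqref{sys}--\eqref{bc} in the sense of distributions is \emph{strong} if the following conditions hold.
\begin{enumerate}
\item The functions $r,Y,\vU$ are Lipschitz on $\overline{Q_T}$, $r,Y>0$ on $\overline{Q_T}$, $P\in L^\infty(Q_T)$, and $Y(t,\cdot)\not\equiv1$ for every $t\in[0,T]$.
\item There is a compact, possibly empty, set $\Gamma\subset[0,T]\times\Omega$, called the \emph{closing front}. In a relative neighbourhood of $\Gamma$ there is a function $\sigma\in C^{1,1}$ such that $\Gamma=\{\sigma=0\}$ and
\begin{equation}\label{front}
\nabla\sigma\ne0,\qquad F:=D\sigma>0,\qquad \nu\log Y=\min(\sigma,0),\qquad P=F\,1_{\{\sigma>0\}} .
\end{equation}
\item On $\overline{Q_T}\setminus\Gamma$ the function $P$ is locally Lipschitz and $\Div\vU$ is continuous. On each compact subset of $\overline{Q_T}\setminus\Gamma$,
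\begin{equation}\label{soft}
DP\le CP,\qquad -\Div\vU\le C(1-Y).
\end{equation}
\end{enumerate}
\end{Definition}

By \eqref{front} and the continuity equation, $\nu\Div\vU=-F1_{\{\sigma<0\}}$. Hence $F=P-\nu\Div\vU$ is the effective viscous flux, and both $P$ and $\Div\vU$ jump across $\Gamma$. Condition \eqref{soft} says that particles become congested only on $\Gamma$. It allows for release fronts, where $P$ decreases to zero and the fluid expands again.

The distance between the data of a $\kappa$-solution and of a strong solution is measured by
\[
E_0=\kappa+\iO\Big(\vr_0|\vu_0-\vU(0)|^2+|\vr_0-r(0)|^2+|Z_0-Y(0)|\Big).
\]

\begin{Theorem}\label{Tstab}
Let $(r,Y,\vU,P)$ be a strong solution on $[0,T]$. There are constants $C,\delta_0,\tau_0>0$ and $\theta\in(0,1]$, depending only on this solution and on $\Omega,T,\mu,\lambda,\omega,\vw,\overline\vr$, with the following property. Every $\kappa$-solution with the same boundary data and with $E_0\le\delta_0$ satisfies, for a.a.\ $\tau\in(0,T)$,
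\begin{equation}\label{stab}
\begin{split}
&\iO\Big(\vr|\vu-\vU|^2+|\vr-r|^2+|Z-Y|^2\Big)(\tau)+\iQ|\nabla(\vu-\vU)|^2\\
&\qquad+\Big\|\int_0^\tau(\pi-P)\,{\rm d}t\Big\|_{L^{3/2}(\Omega)}^2\le CE_0^\theta .
\end{split}
\end{equation}
For a.a.\ $\tau\le\tau_0$, the first integral is bounded by $CE_0$.
\end{Theorem}

Letting $\kappa\to0$ we obtain our main result.

\begin{Theorem}[Weak--strong uniqueness]\label{Tuniq}
A finite energy weak solution with the same initial and boundary data as a strong solution coincides with it: $\vr=r$, $Z=Y$, $\vu=\vU$ and $\pi=P\,{\rm d}x\,{\rm d}t$ on $[0,T)\times\Omega$.
\end{Theorem}

We turn to the limit $\ep\to0$. Let $H_\ep(z)=z\int_0^z\pi_\ep(y)y^{-2}\,{\rm d}y$. A \emph{bounded energy weak solution} for the pressure \eqref{pie} is a triple $(\vr,Z,\vu)$ with $\pi=\pi_\ep(Z)\in L^1(Q_T)$ that satisfies items 1--4 of Definition~\ref{Dweak}, with $\kappa$ in \eqref{ei} replaced by
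\[
\iO H_\ep(Z_0)-\iO H_\ep(Z(\tau))+\int_{\Sin\cap\{t<\tau\}}H_\ep(Z_B)|\vu_B\cdot\vn| .
\]
Such solutions are constructed in \cite{PWZ} for $\beta>5/2$ and for regular, time-independent boundary data with non-negative total flux.

\begin{Theorem}[Rate in the stiff pressure limit]\label{Trate}
Let $(r,Y,\vU,P)$ be a strong solution with $\sup_{\Sin}Z_B<1$, and put $\kappa_\ep=\ep^{1/(\beta+1)}$. For small $\ep$, every bounded energy weak solution for the pressure \eqref{pie}, with the same boundary data and with
\[
\vr_0=(1-\kappa_\ep)r(0),\qquad Z_0=(1-\kappa_\ep)Y(0),\qquad \vu_0=\vU(0),
\]
satisfies \eqref{stab} with right-hand side $C\ep^{\theta/(\beta+1)}$. In particular, the whole family converges.
\end{Theorem}

Strong solutions with fronts of any analytic shape exist, also in the absence of forces.

\begin{Proposition}\label{Pex}
Let $\Gamma(t)$ be a closed connected analytic hypersurface depending analytically on $t$, and let $\vw$ be analytic. There are $T>0$, a neighbourhood $\Omega$ of $\Gamma(0)$ and, for suitable initial and boundary data, a strong solution in $Q_T$ with closing front $\Gamma$. If $\Gamma$ and $\vw$ do not depend on $t$, the solution can be chosen stationary, and $T$ is arbitrary.
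\end{Proposition}

\begin{Remark}
We do not prove local existence of strong solutions for general data. Definition~\ref{Dstrong} also excludes the instants at which a closing front is created, changes its topology, or meets a release front or $\partial\Omega$. Uniqueness through such events remains open. The scale $\ep^{1/(\beta+1)}$ appears for travelling waves in \cite{DP1}, but we do not claim that the exponents above are optimal.
\end{Remark}

In Section~\ref{Sprel} we construct the front of a weak solution and derive the relative energy identity. Section~\ref{Sfront} contains the estimates near the front. Theorem~\ref{Tstab} is proved in Section~\ref{Sproof}, and Theorem~\ref{Trate} and Proposition~\ref{Pex} in Section~\ref{Slim}.

\section{Relative energy and the perturbed front}\label{Sprel}

\subsection{Notation and cut-off functions}

Fix a strong solution and a $\kappa$-solution, and set
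\[
\vv=\vu-\vU,\qquad \tilde\vr=\vr-r,\qquad \tilde Z=Z-Y,\qquad D_\vu=\pt+\vu\cdot\nabla .
\]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The symbol $\lesssim$ hides constants with the dependence stated in Theorem~\ref{Tstab}. Initial values are taken at $t=0-$, so that $\pi$ may charge $\{t=0\}$. Identities integrated up to time $\tau$ hold for a.a.\ $\tau$.

Let $\vm=\nabla\sigma/|\nabla\sigma|^2$, which is a Lipschitz field. Choose $L_0\le1$ so small that the tube $\cU=\{|\sigma|<L_0\}$ is compactly contained in the neighbourhood from Definition~\ref{Dstrong}. The flow of $\vm(t,\cdot)$ identifies the time slice $\cU(t)$ with $\Gamma(t)\times(-L_0,L_0)$, the last coordinate being $\sigma$. These coordinates are bi-Lipschitz, uniformly in $t$. We call the flow lines \emph{normal lines}.

At $t=0$ choose Lipschitz functions $0\le\zeta,\vartheta\le1$ such that
\begin{itemize}
\item $\zeta=1$ on $\{|\sigma|\le L_0/8\}$, with support in $\{|\sigma|<L_0/4\}$;
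\item $\vartheta=1$ on $\{|\sigma|\le L_0/2\}$, with support in $\{|\sigma|<3L_0/4\}$.
\end{itemize}
Extend them by $D\zeta=D\vartheta=0$. Until Section~\ref{Siter} we work on an interval $[0,\tau_0]$, $\tau_0\le1$, during which $\sigma$ changes by less than $L_1:=L_0/16$ along the trajectories of $\vU$. Then $\zeta=1$ on $\{|\sigma|\le L_1\}$. The set $K=\operatorname{supp}\zeta$ is a union of trajectories, and $\vartheta=1$ on a neighbourhood $\cO\subset\cU$ of $K$. If $\Gamma=\emptyset$, we take $\zeta=\vartheta=0$, and all terms involving $\sigma$ disappear.

\subsection{A potential for the pressure}

For ${\bf g}\in W^{-1,q}(\Omega)$, $1<q<\infty$, let $\cP{\bf g}$ be the pressure with zero mean in the Stokes problem
\[
-\Delta\bphi+\nabla\cP{\bf g}={\bf g},\qquad \Div\bphi=0,\qquad \bphi\in W^{1,q}_0(\Omega).
\]
The operator $\cP$ is bounded from $W^{-1,q}$ to $L^q$ and from $L^q$ to $W^{1,q}$, see \cite[Theorem IV.6.1]{Ga}. Moreover, $\Delta\cP{\bf g}=\Div{\bf g}$, and $\cP\nabla y$ equals $y$ minus its mean.

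Subtracting the momentum equations and using \eqref{ce}, we find
\begin{equation}\label{relmom}
\pt(\vr\vv)+\Div(\vr\vv\otimes\vu)+\nabla(\pi-P-\nu\Div\vv)+\mu\curl\curl\vv=\vf,
\end{equation}
where
\[
\vf=-\vr\vv\cdot\nabla\vU-\omega\vr\vv+\tilde\vr\,(\vw-\omega\vU-D\vU),\qquad |\vf|\lesssim\vr|\vv|+|\tilde\vr| .
\]

\begin{Lemma}\label{Lpot}
The measure $\pi$ is finite on $[0,\tau]\times\Omega$ for $\tau<T$. The function
\[
p(\tau)=-\cP(\vr\vv)(\tau)+\frac1{|\Omega|}\Big(\langle\pi,1\rangle_\tau-\iQ P\Big)
\]
is locally bounded in time with values in $H^1(\Omega)$. It satisfies
\begin{equation}\label{pot}
\pi-P-\nu\Div\vv=\pt p+h+q_1,\qquad p(0-)=p_0:=-\cP\big(\vr_0(\vu_0-\vU(0))\big),
\end{equation}
where, for every $\Omega'\Subset\Omega$,
\begin{equation}\label{hq}
\|h\|+\|h-\vU\cdot\nabla p\|_{H^1(\Omega')}\lesssim\|\sqrt\vr\,\vv\|+\|\tilde\vr\|+\|\curl\vv\|,\qquad
\|q_1\|_{L^{3/2}}\lesssim\|\sqrt\vr\,\vv\|\,\|\vv\|_{L^6}.
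\end{equation}
\end{Lemma}

\begin{proof}
Integrate \eqref{relmom} in time against $\psi\in C^1_c([0,T))$. The gradient of $\int\psi\pi\,{\rm d}t$ belongs to $W^{-1,3/2}(\Omega)$, so by Ne\v cas' lemma $\int\psi\pi\,{\rm d}t\in L^{3/2}(\Omega)$. Since $\pi\ge0$, this proves the first claim. Applying $\cP$ gives \eqref{pot} with
\[
h=\cP\big[\vf-\Div(\vr\vv\otimes\vU)-\mu\curl\curl\vv\big],\qquad q_1=-\cP\Div(\vr\vv\otimes\vv).
\]
The bounds for $\|h\|$, $\|q_1\|_{L^{3/2}}$ and $\|\nabla p\|\lesssim\|\sqrt\vr\,\vv\|$ follow from the properties of $\cP$. Since $\Delta p=-\Div(\vr\vv)$, we have
\begin{align*}
\Delta(h-\vU\cdot\nabla p)&=\Div(\vf-\vr\vv\cdot\nabla\vU)+\Div(\vU\Delta p)-\Delta(\vU\cdot\nabla p)\\
&=\Div\big(\vf-\vr\vv\cdot\nabla\vU+\Div\vU\,\nabla p-(\nabla\vU+\nabla^t\vU)\nabla p\big).
\end{align*}
The second equality is a direct computation for smooth $\vU$ and $p$. It extends to $\vU\in W^{1,\infty}$ and $p\in H^1$ by approximation. Interior elliptic regularity completes the proof.
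\end{proof}

\subsection{The perturbed level function}

Let $k$ be the solution, supported in $\operatorname{supp}\vartheta$, of
\begin{equation}\label{kdef}
Dk=\vartheta\,(h-\vU\cdot\nabla p-\vv\cdot\nabla\sigma),\qquad k(0)=-\vartheta p_0 .
\end{equation}
The source lies in $L^2(0,\tau_0;H^1)$ and $\vU$ is Lipschitz, so $k\in L^\infty(0,\tau_0;H^1)$. We define
\[
e=p+k\ \text{ in }\Omega,\qquad s=\sigma+e\ \text{ in }\cU .
\]
Combining \eqref{pot}, \eqref{kdef} and $D\sigma=P-\nu\Div\vU$, we obtain in $\cO$
\begin{equation}\label{seq}
D_\vu s=\pi-\nu\Div\vu+q,\qquad q:=\vv\cdot\nabla e-q_1,\qquad s(0-)=\sigma(0).
\end{equation}

We also use the derivative $\cT=D-F\vm\cdot\nabla$, which has Lipschitz coefficients and satisfies $\cT\sigma=0$. On functions of low regularity it acts in the sense of distributions. By \eqref{seq}, $\cT s$ is the sum of $\pi$ and an integrable function, and
\begin{equation}\label{tang}
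\cT\big(\Theta(\sigma)s\big)=\Theta(\sigma)\,\cT s
\end{equation}
for smooth $\Theta$. By dominated convergence, \eqref{tang} remains true for $\Theta=1_{(-\infty,0)}$ and for $\Theta=1_{\{0\}}$. Since $\Gamma$ has Lebesgue measure zero, the second choice shows that \emph{$\pi$ does not charge $\Gamma$}.

\subsection{Relative energy identity}

Throughout the paper, $\varphi_j=\min\{1,(j\dist(x,\partial\Omega)-1)_+\}$.

The field $\vW=\vU-\vu_\infty$ is Lipschitz and vanishes on $\partial\Omega$, and $\Div\vW$ is continuous $\pi$-a.e. It is therefore an admissible test function in \eqref{sys2}. Indeed, we mollify $\varphi_j\vW$, whose gradient is bounded uniformly in $j$, and use the finiteness of $\pi$. Testing the equation for $\vr\tilde\vu$ by $\vW$ and the equation for $\vr$ by $\frac12|\vW|^2$, and combining the results with \eqref{ei}, we get
\[
\Big[\iO\tfrac12\vr|\vv|^2\Big]_0^\tau+\iQ\vS(\nabla\vu):\nabla\vv+\cD(\tau)=\kappa-\langle\pi,\Div\vU\rangle_\tau+\iQ\vr(\vw-\omega\vu-D_\vu\vU)\cdot\vv .
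\]
We subtract the momentum equation for $\vU$ tested by $\vv$. Since $P\Div\vU=0$, this gives
\begin{equation}\label{rel}
\begin{split}
&\Big[\iO\tfrac12\vr|\vv|^2\Big]_0^\tau+\iQ\big(\nu|\Div\vv|^2+\mu|\curl\vv|^2\big)+\cD(\tau)\\
&\qquad=\kappa-\langle\pi,\Div\vU\rangle_\tau-\iQ P\Div\vu+\iQ\vf\cdot\vv .
\end{split}
\end{equation}

\subsection{Continuity equations with zero inflow}

Let $y$ be bounded and $b\in L^1(Q_T)$. We say that $y$ solves $\pt y+\Div(y\vu)=b$ \emph{with zero inflow} if \eqref{ce} holds with the boundary term replaced by $+\iQ b\varphi$.

\begin{Lemma}\label{Ltr}
Let $y$ be such a solution.
\begin{itemize}
\item[(i)] The function $y^2$ solves the same equation with source $2yb-y^2\Div\vu$ and with zero inflow.
\item[(ii)] If $y\ge0$, then
\[
\Big[\iO y\Big]_0^\tau+\limsup_{j\to\infty}\iQ y\,|\vu\cdot\nabla\varphi_j|\le\iQ b .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
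(i) Extend $y$, $b$ and $\vv$ by zero outside $\Omega$, and extend $\vU$ as a Lipschitz field. The equation then holds in the sense of distributions across $\Sin$, and the renormalization theorem of DiPerna and Lions \cite{DL} applies.

(ii) Testing by $\varphi_j$, we see that it suffices to prove $\iQ y(\vu\cdot\nabla\varphi_j)_+\to0$. By Hardy's inequality, $|\vv||\nabla\varphi_j|\to0$ in $L^1(Q_T)$. Hence
\[
\vu\cdot\nabla\varphi_j=-|\nabla\varphi_j|\,(\vu_B\cdot\vn)(t,x')+o(1)\quad\text{in }L^1(Q_T),
\]
where $x'$ is the boundary point nearest to $x$. Given $\delta>0$, take a test function $0\le\psi\le1$ admissible in \eqref{ce} and equal to $1$ near $\{\vu_B\cdot\vn\le-\delta\}$. Testing by $\psi(1-\varphi_j)$ gives $\iQ y\psi\,\vu\cdot\nabla\varphi_j\to0$. This integrand is non-negative up to $o(1)$, so its positive part tends to zero as well. The contribution of $1-\psi$ is at most $C\delta+o(1)$. Finally let $\delta\to0$.
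\end{proof}

\section{Estimates near the front}\label{Sfront}

\subsection{The functionals}

Let $z_0=\frac12\min Y$. Put $G(z)=-\nu\log z$ for $z\ge z_0$, and continue $G$ to $[0,z_0]$ as an affine function so that $G\in C^1[0,1]$. Then $g:=G(Z)$ satisfies $0\le g\le C_0(1-Z)$. By renormalization,
\begin{equation}\label{geq}
D_\vu g=\nu\Div\vu+q_2,\qquad |q_2|\lesssim|\tilde Z|^2\,|\Div\vu| ,
\end{equation}
because $q_2$ vanishes unless $|\tilde Z|\ge z_0$. In $\cU$ we define
\begin{gather*}
\chi=1_{\{s<0\}}-1_{\{\sigma<0\}},\qquad \ell=\min(s,0)-\min(\sigma,0),\qquad \Phi=\chi s,\\
\gamma=g+\min(s,0)=G(Z)-G(Y)+\ell .
\end{gather*}
The function $\chi$ is supported between the two fronts, and $\gamma$ measures the failure of the first identity for $Y$ in \eqref{front} for the pair $(Z,s)$. In all of $\Omega$ we set
\[
a=\zeta^2F/\nu,\qquad \xi=\Div\vv+a\chi,\qquad P_1=(1-\zeta^2)P .
\]
The functions $a$ and $P_1$ are Lipschitz, and $a$ is comparable to $\zeta^2$. We record the elementary relations
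\begin{equation}\label{elem}
\begin{gathered}
|\chi|\le1_{\{|\sigma|\le|e|\}},\qquad |\ell|\le|e|,\qquad |\Phi|\le|\chi||e|,\qquad \nabla\ell=\chi\nabla\sigma+1_{\{s<0\}}\nabla e,\\
|\gamma|\lesssim|\tilde Z|+|e|,\qquad |\tilde Z|\lesssim|\gamma|+|e|,\qquad |\Div\vu|\lesssim1+|\xi| .
\end{gathered}
\end{equation}
Our functionals are
\begin{gather*}
A=\iO\Big(\vr|\vv|^2+\tilde\vr^2+\tilde Z^2+\zeta^2|\gamma|+P_1(1-Z)\Big)+\|p\|_{H^1}^2+\|k\|_{H^1}^2,\qquad B=\|\xi\|^2+\|\curl\vv\|^2,\\
J(\tau)=E_0+\int_0^\tau(A+B),\qquad R(\tau)=E_0+\Big(J(\tau)\int_0^\tau A\Big)^{1/2}.
\end{gather*}
Both $J$ and $R$ are continuous and non-decreasing, and $R\le2J$. \emph{Until Section~\ref{Sclose} we assume that $J(\tau)\le\delta_1$}, where $\delta_1\le1$ is a constant fixed in Section~\ref{Sfree}.

We call a function a \emph{remainder} if its norm in $L^1((0,\tau)\times\Omega)$ is $\lesssim R(\tau)$. This is the case whenever its norm in $L^1(\Omega)$ is $\lesssim A^{1/2}(A+B)^{1/2}$ at a.a.\ times.

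\subsection{The strip between the fronts}

Let $\Psi(\ell)=\ell^2/(1+\ell^2)$.

\begin{Lemma}\label{Lstrip}
At a.a.\ times, for every $\varphi\in H^1(\cU(t))$ and every $L\in(0,L_1]$,
\begin{gather}
\int_{\cU(t)}|\chi||\varphi|\lesssim\|e\|_{H^1}\|\varphi\|_{H^1(\cU(t))},\label{strip1}\\
\iO\zeta^2|\Phi|\lesssim L\|\nabla e\|^2+L^{-1}\|e\|\Big(\iO\zeta^2\Psi(\ell)\Big)^{1/2}.\label{strip2}
\end{gather}
\end{Lemma}

\begin{proof}
On a normal line, the set $\{\chi\ne0\}$ has length at most $2\max|e|$. The integral of $|\chi||\varphi|$ over the line is therefore at most $2\max|e|\max|\varphi|$. The one-dimensional Sobolev inequality and integration over $\Gamma(t)$ give \eqref{strip1}.

For \eqref{strip2}, put $\hat\ell=\min(|\ell|,1)\le\sqrt{2\Psi(\ell)}$. Consider first a point where $|\sigma|>L$ and $\chi\ne0$, so that $|e|>L$. If $\sigma<0$, then $|\ell|=|\sigma|>L$. If $\sigma>0$, then $|\Phi|=|\ell|\le|e|$. In both cases $|\Phi|\le L^{-1}|e|\hat\ell$.

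Next consider the segment $|\sigma|\le L$ of a normal line, on which $\zeta=1$. Let $M$ be the maximum of $|e|$ on this segment. Then
\[
\int_{-L}^L|\Phi|\,{\rm d}\sigma\le2M\min(M,L).
\]
If the oscillation of $e$ on the segment is at least $M/2$, the right-hand side is $\lesssim L\int_{-L}^L|\partial_\sigma e|^2$. Otherwise $|e|\ge M/2$ on the whole segment. For $\sigma<0$ we have $\ell=\min(e,|\sigma|)$, so $\hat\ell\ge\frac12\min(M,L)$ on $[-L,-L/2]$. Thus $M\min(M,L)\le8L^{-1}\int_{-L}^L|e|\hat\ell$. Integration over $\Gamma(t)$ and the Cauchy--Schwarz inequality give \eqref{strip2}.
\end{proof}

The functional $B$ does not control $\nabla\vv$. The next lemma shows that this is harmless.

\begin{Lemma}\label{Lvel}
We have
\begin{equation}\label{vel}
\|\vv\|_{L^6}^2\lesssim A+B,\qquad \iQ|\nabla\vv|^2\lesssim J(\tau)^{1/2},\qquad \|k(\tau)\|_{H^1}^2\lesssim J(\tau).
\end{equation}
The functions $q$, $q_1$, $q_2$, $\vf\cdot\vv$ and $1_K|\chi|\,(|e|+|\vv|+|\nabla e|)$ are remainders.
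\end{Lemma}

\begin{proof}
\emph{Step 1: the velocity.} Let $\vv^\flat=\vv+a\ell\vm\in H^1_0(\Omega)$. We have $\vm\cdot\nabla\sigma=1$, and $\vm$ is parallel to $\nabla\sigma$. The formula for $\nabla\ell$ in \eqref{elem} therefore gives
\begin{equation}\label{dc}
|\Div\vv^\flat-\xi|+|\curl(a\ell\vm)|\lesssim|e|+|\nabla e| .
\end{equation}
Consequently $\|\vv^\flat\|_{H^1}^2\lesssim A+B$, and the first bound in \eqref{vel} follows. By \eqref{strip1} with $\varphi=1$,
\[
\|\nabla\vv\|^2\lesssim B+\int_{K(t)}|\chi|\lesssim B+A^{1/2},
\]
which yields the second bound. The claims on $q,q_1,q_2$ and $\vf\cdot\vv$ now follow from \eqref{hq}, \eqref{geq} and \eqref{elem}. Those on $\chi e$ and $\chi\vv$ follow from \eqref{strip1} and $|\vv|\lesssim|\vv^\flat|+|e|$.

\emph{Step 2: the gradient of $p$.} Put ${\bf y}=\nabla\cP(r\vv)+ra\ell\vm$. Then
\[
\Div{\bf y}=\Div(r\vv^\flat),\qquad \curl{\bf y}=\curl(ra\ell\vm).
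\]
By \eqref{dc} and the interior div--curl estimate, $\|{\bf y}\|_{H^1(\cU(t))}^2\lesssim A+B$. Furthermore,
\[
\nabla p=-{\bf y}+ra\ell\vm-\nabla\cP(\tilde\vr\vv),\qquad \|\nabla\cP(\tilde\vr\vv)\|_{L^{3/2}}\lesssim\|\tilde\vr\|\,\|\vv\|_{L^6}.
\]
By \eqref{strip1}, $1_K\chi\nabla p$ is a remainder.

\emph{Step 3: the function $k$.} Let $X(t,y)$ be the flow of $\vU$, which is uniformly bi-Lipschitz, and set
\[
\Lambda(y)=\int_0^\tau(1_K|\chi|)(t,X(t,y))\,{\rm d}t,\qquad k^*(y)=\sup_{t\le\tau}\,(|k|+|\nabla k|)(t,X(t,y)).
\]
Along a trajectory in $K$, the function $\sigma$ increases at the rate $F\gtrsim1$. Hence the integral of $|\sigma|$ over a set of times of measure $\Lambda$ is $\gtrsim\Lambda^2$. It follows that
\[
\|\Lambda\|^2\lesssim\iQ1_K|\sigma||\chi|\le\iQ1_K|e||\chi|\lesssim\int_0^\tau A .
\]
The source in \eqref{kdef} equals $\vartheta(h-\vU\cdot\nabla p-\vv^\flat\cdot\nabla\sigma+a\ell)$. By \eqref{hq} and \eqref{elem}, this source and its gradient are bounded by $C1_K|\chi|$ plus a function whose $L^2$ norm is $\lesssim(A+B)^{1/2}$. Integrating along trajectories, we obtain
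\[
\|k^*\|^2\lesssim\|p_0\|_{H^1}^2+\int_0^\tau(A+B)+\|\Lambda\|^2\lesssim J(\tau).
\]
This gives the last bound in \eqref{vel}. It also gives $\iQ1_K|\chi||\nabla k|\lesssim\|k^*\|\|\Lambda\|\lesssim R(\tau)$.
\end{proof}

Since $D\zeta=0$, we have
\begin{equation}\label{wt}
|\pt\zeta^2+\Div(\zeta^2\vu)|+|\pt a+\Div(a\vu)|\lesssim\zeta^2+1_K(|\vv|+|\xi|).
\end{equation}
By \eqref{elem} and \eqref{vel}, the product of the right-hand side with $|\gamma|$, with $\Psi(\ell)$ or with $\kappa$ is a remainder.

\subsection{The pressure on the free side of the perturbed front}

We now use the constraint \eqref{compl} to show that little pressure acts in $\{s<0\}$.

\begin{Lemma}\label{Lren}
There is a measure $0\le\hat\pi\le\pi$ on $\cO$ such that
\begin{equation}\label{mins}
D_\vu\min(s,0)=\hat\pi+1_{\{s<0\}}(q-\nu\Div\vu),
\end{equation}
with initial value $\min(\sigma(0),0)$, and
\begin{equation}\label{small}
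\langle\hat\pi,\zeta^2\rangle_\tau+\iO\zeta^2\big(\gamma_-+\Psi(\ell)\big)(\tau)\lesssim R(\tau).
\end{equation}
\end{Lemma}

\begin{proof}
Extend $s$ by $\sigma(0)$ and $\pi$ by zero for $t<0$. Let $s^\sharp$ and $\pi^\sharp$ be obtained by mollifying in $x$ at scale $\eta$ and averaging over the time interval $(t-\eta',t]$. Below, $o(1)$ denotes terms which tend to zero in $L^1_{\rm loc}(\cO)$ as first $\eta'\to0$ and then $\eta\to0$. We use $\nabla s\in L^2$ in \eqref{seq}, and the commutator lemma of \cite{DL} in \eqref{geq}. This gives
\[
D_\vu s^\sharp=\pi^\sharp-\nu\Div\vu+q+o(1),\qquad D_\vu g_\eta=\nu\Div\vu+q_2+o(1).
\]
Put $N=s+g$, $N^\sharp=s^\sharp+g_\eta$ and $\kappa'=C_0\kappa$. By the chain rule,
\[
D_\vu(\kappa'-N^\sharp)_++\pi^\sharp1_{\{N^\sharp<\kappa'\}}\le|q|+|q_2|+o(1).
\]
We test this inequality by $\zeta^2$. Initially $N=\max(\sigma,0)+G(Z_0)-G(Y(0))$, so the initial term is $\lesssim E_0$. Since $\gamma=\min(N,g)$ and $g\ge0$, we have $N_-=\gamma_-$ and $(\kappa'-N)_+\le\kappa'+|\gamma|$. Thus \eqref{wt} and Lemma~\ref{Lvel} give
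\begin{equation}\label{N}
\iO\zeta^2\gamma_-(\tau)+\limsup\iQ\zeta^2\pi^\sharp1_{\{N^\sharp<\kappa'\}}\lesssim R(\tau).
\end{equation}
If $s^\sharp<0$, then either $N^\sharp<\kappa'$ or $g_\eta\ge\kappa'$. The second case implies $(1-Z)_\eta\ge\kappa$, and this condition defines a closed set. Hence \eqref{compl} and \eqref{N} yield
\begin{equation}\label{N2}
\limsup\iQ\zeta^2\pi^\sharp1_{\{s^\sharp<0\}}\lesssim R(\tau).
\end{equation}

Take smooth functions $\Theta_i$ with $\Theta_i(0)=0$ and $0\le\Theta_i'\uparrow1_{(-\infty,0)}$. Then
\[
D_\vu\Theta_i(s^\sharp)=\Theta_i'(s^\sharp)\pi^\sharp+\Theta_i'(s^\sharp)(q-\nu\Div\vu)+o(1).
\]
We remove the regularisation and then let $i\to\infty$, along subsequences. This gives \eqref{mins}, where $\hat\pi$ is the weak limit of $\Theta_i'(s^\sharp)\pi^\sharp$. The bound for $\hat\pi$ follows from \eqref{N2}.

Finally, subtracting $D_\vu\min(\sigma,0)=1_{\{\sigma<0\}}(F+\vv\cdot\nabla\sigma)$ from \eqref{mins}, we find
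\[
D_\vu\ell=\hat\pi+1_{\{s<0\}}(q-\nu\Div\vv)-F1_{\{\sigma<0\le s\}}-1_{\{\sigma<0\}}\vv\cdot\nabla\sigma,\qquad \ell(0-)=0 .
\]
We have $|\Psi'(\ell)|\lesssim\min(1,|e|)$. The chain rule, justified by averaging in time as above, gives
\[
D_\vu\Psi(\ell)\lesssim\hat\pi+|q|+|e|\,(|\xi|+|\chi|+|\vv|).
\]
Testing by $\zeta^2$ and using \eqref{wt} completes the proof.
\end{proof}

\subsection{Cancellation of the first order terms}

Recall that $-\zeta^2\Div\vU=a1_{\{\sigma<0\}}$ and $\zeta^2P=\nu a1_{\{\sigma>0\}}$. The critical terms in \eqref{rel} are therefore
\[
I(\tau)=\langle\pi,a1_{\{\sigma<0\}}\rangle_\tau-\nu\iQ a1_{\{\sigma>0\}}\Div\vu-\nu\iQ|\Div\vv|^2 .
\]

\begin{Lemma}\label{Lcancel}
For a.a.\ $\tau$,
\[
I(\tau)\le-\nu\iQ\xi^2-\iO a(\gamma+\Phi)(\tau)+CR(\tau).
\]
\end{Lemma}

\begin{proof}
On $K$ we have $\nu\Div\vv=\nu\Div\vu+F1_{\{\sigma<0\}}$, $\nu a\le F$ and $\chi^2+2\chi1_{\{\sigma<0\}}=\chi$. Hence
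\[
-\nu|\Div\vv|^2=-\nu\xi^2+2\nu a\chi\Div\vv+\nu a^2\chi^2\le-\nu\xi^2+2\nu a\chi\Div\vu+aF\chi .
\]
Since $\chi-1_{\{\sigma>0\}}=-1_{\{s\ge0\}}$ a.e., we obtain
\begin{equation}\label{I1}
I(\tau)+\nu\iQ\xi^2\le\big\langle1_{\{\sigma<0\}}\pi+\chi(\nu\Div\vu+F),\,a\big\rangle_\tau-\nu\iQ a1_{\{s\ge0\}}\Div\vu .
\end{equation}
We show that both terms on the right are derivatives, up to small errors.

Write $\cT=D_\vu-(\vv+F\vm)\cdot\nabla$ and put
\[
b=q-\nu\Div\vu-(\vv+F\vm)\cdot\nabla s=-(\nu\Div\vu+F)-q_1-\vv\cdot\nabla\sigma-F\vm\cdot\nabla e .
\]
By \eqref{seq} and \eqref{mins},
\[
\cT s=\pi+b,\qquad \cT\min(s,0)=\hat\pi+1_{\{s<0\}}b .
\]
As $\Phi=\min(s,0)-1_{\{\sigma<0\}}s$, identity \eqref{tang} gives $\cT\Phi=\hat\pi-1_{\{\sigma<0\}}\pi+\chi b$. In other words,
\begin{equation}\label{key}
1_{\{\sigma<0\}}\pi+\chi(\nu\Div\vu+F)=-\cT\Phi+\hat\pi-\chi\,(q_1+\vv\cdot\nabla\sigma+F\vm\cdot\nabla e).
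\end{equation}
We test \eqref{key} by $a$ and use $\Phi(0-)=0$. Integration by parts in $\cT\Phi$ produces $-\iO a\Phi(\tau)$ and an integrand $\lesssim1_K|\chi||e|$. By Lemmas~\ref{Lvel} and~\ref{Lren}, the first term on the right of \eqref{I1} is at most $-\iO a\Phi(\tau)+CR(\tau)$.

For the second term we add \eqref{geq} and \eqref{mins}:
\[
-\nu1_{\{s\ge0\}}\Div\vu=-D_\vu\gamma+\hat\pi+1_{\{s<0\}}q+q_2 .
\]
We test by $a$ and use \eqref{wt}, \eqref{small} and $|\gamma(0-)|\lesssim|Z_0-Y(0)|$. The result is at most $-\iO a\gamma(\tau)+CR(\tau)$.
\end{proof}

\section{Proof of Theorem \ref{Tstab}}\label{Sproof}

\subsection{The densities}

The functions $\tilde Z$ and $y=\vr-Zr/Y=\tilde\vr-\tilde Zr/Y$ solve
\begin{equation}\label{Zt}
\pt\tilde Z+\Div(\tilde Z\vu)=-\Div(Y\vv),\qquad \pt y+\Div(y\vu)=-Z\vv\cdot\nabla(r/Y)
\end{equation}
with zero inflow. We apply Lemma~\ref{Ltr} to their squares. The resulting sources are remainders. The only term for which this is not immediate is $\tilde Z\Div\vv$, and by \eqref{elem}
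\begin{equation}\label{Zdiv}
|\tilde Z\Div\vv|\lesssim|\tilde Z||\xi|+\zeta^2|\gamma|+1_K|\chi||e| .
\end{equation}
Consequently,
\begin{equation}\label{dens}
\|\tilde\vr(\tau)\|^2+\|\tilde Z(\tau)\|^2+\limsup_{j\to\infty}\iQ\tilde Z^2|\vu\cdot\nabla\varphi_j|\lesssim R(\tau).
\end{equation}

On the open set $\{P_1>0\}$ we have $Y=1$ and $\Div\vU=0$. Therefore $P_1(1-Z)=-P_1\tilde Z\ge0$ solves a continuity equation with zero inflow and with source
\[
P_1\Div\vu+(1-Z)(DP_1+\vv\cdot\nabla P_1).
\]
By \eqref{soft} and $D\zeta=0$, we have $DP_1\le CP_1$. Also $(1-Z)|\nabla P_1|\lesssim|\tilde Z|$ a.e. Lemma~\ref{Ltr}(ii) gives
\begin{equation}\label{P1}
-\iQ P_1\Div\vu\le-\iO P_1(1-Z)(\tau)+CR(\tau).
\end{equation}

\subsection{The pressure in the free region}\label{Sfree}

By \eqref{soft},
\begin{equation}\label{softpi}
-\langle\pi,(1-\zeta^2)\Div\vU\rangle_\tau\le C\langle\pi,1-Y\rangle_\tau .
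\end{equation}
To bound the right-hand side, we mollify \eqref{pot} in $x$, multiply it by $\varphi_j\tilde Z_\eta$, and let $\eta\to0$. Since $\tilde Z=(1-Y)-(1-Z)$, condition \eqref{compl} gives
\[
\liminf_{\eta\to0}\langle\pi_\eta,\varphi_j\tilde Z_\eta\rangle_\tau\ge\langle\pi,\varphi_j(1-Y)\rangle_\tau-\kappa\big(1+\langle\pi,1\rangle_\tau\big).
\]
Moreover $-P\tilde Z=P(1-Z)\ge0$. Integrating by parts in time and using \eqref{Zt}, we obtain
\begin{align*}
\langle\pi,\varphi_j(1-Y)\rangle_\tau\le{}&\kappa\big(1+\langle\pi,1\rangle_\tau\big)+\Big[\iO\varphi_jp\tilde Z\Big]_0^\tau+\iQ\varphi_j\tilde Z(h+q_1+\nu\Div\vv)\\
&-\iQ\varphi_j(\tilde Z\vu+Y\vv)\cdot\nabla p-\iQ p\,(\tilde Z\vu+Y\vv)\cdot\nabla\varphi_j .
\end{align*}
The first two space-time integrands are remainders, by \eqref{hq}, \eqref{vel} and \eqref{Zdiv}. The last integrand is bounded by
\[
\tilde Z^2|\vu\cdot\nabla\varphi_j|+Cp^2|\nabla\varphi_j|+(p^2+|p|)\,|\vv||\nabla\varphi_j| .
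\]
The first summand is controlled by \eqref{dens}. The integral of the second over $\Omega$ is $\lesssim\|p\|_{H^1}^2$, by the trace inequality. The third tends to zero in $L^1$, by Hardy's inequality and $H^1\subset L^4$. The definition of $p$ also shows that $\langle\pi,1\rangle_\tau\lesssim1+\|p(\tau)\|$. Letting $j\to\infty$ and using \eqref{dens} again, we conclude that
\begin{equation}\label{freepi}
\langle\pi,1-Y\rangle_\tau\lesssim R(\tau)+\|p(\tau)\|\,R(\tau)^{1/2}.
\end{equation}

It remains to control the mean of $p$. Since $Y(t,\cdot)\not\equiv1$, for small $\tau_0$ there is a ball on which $1-Y\gtrsim1$, and hence $P=0$, for all $t\le\tau_0$. Test \eqref{pot} by a smooth function $\varphi(x)\ge0$ of integral one supported in this ball. We get
\[
\Big|\iO\varphi\,p(\tau)\Big|\lesssim\|p_0\|+\langle\pi,1-Y\rangle_\tau+\int_0^\tau\big(\|h\|+\|\vv\|+\|q_1\|_{L^1}\big)\lesssim J(\tau)^{1/2}+\|p(\tau)\|J(\tau)^{1/2}.
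\]
Recall that $\|\nabla p\|\lesssim\|\sqrt\vr\,\vv\|$ and $J\le\delta_1$. We apply Poincar\'e's inequality and fix $\delta_1$ so small that the last term can be absorbed. Together with \eqref{vel}, this gives
\begin{equation}\label{pk}
\|p(\tau)\|_{H^1}^2+\|k(\tau)\|_{H^1}^2\lesssim\|\sqrt\vr\,\vv(\tau)\|^2+J(\tau).
\end{equation}

\subsection{Closing the estimate on a short interval}\label{Sclose}

Define
\[
\cE(\tau)=\iO\Big(\vr|\vv|^2+\zeta^2|\gamma|+P_1(1-Z)\Big)(\tau)+\int_0^\tau B+\cD(\tau).
\]
We insert Lemma~\ref{Lcancel}, \eqref{P1} and \eqref{softpi} into \eqref{rel}. Using $|\gamma|=\gamma+2\gamma_-$ and \eqref{small}, we arrive at
\[
\cE(\tau)\lesssim R(\tau)+\langle\pi,1-Y\rangle_\tau+\iO\zeta^2|\Phi|(\tau).
\]
We estimate the last two terms by \eqref{freepi}, \eqref{strip2}, \eqref{small} and \eqref{pk}. Young's inequality then gives $\cE\lesssim L(\cE+J)+L^{-3}R$ for all $L\le L_1$. Thus, for all sufficiently small $L$,
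\begin{equation}\label{E}
\cE(\tau)\lesssim LJ(\tau)+L^{-3}R(\tau).
\end{equation}
One fixed value of $L$ gives $\cE\lesssim J$. By \eqref{dens} and \eqref{pk} it follows that $A\lesssim J$, whence
\[
\int_0^\tau A\lesssim\tau J(\tau),\qquad R(\tau)\le E_0+C\tau^{1/2}J(\tau).
\]
Since $J\le E_0+\int_0^\tau A+\cE$, a second use of \eqref{E} yields
\[
J(\tau)\le CL^{-3}E_0+C\big(L+L^{-3}\tau^{1/2}\big)J(\tau).
\]
We choose first $L$ and then $\tau_0$ so small that the last coefficient is at most $1/2$. Then $J(\tau)\le C_1E_0$ whenever $\tau\le\tau_0$ and $J(\tau)\le\delta_1$. The function $J$ is continuous and $J(0)=E_0$. If $C_1E_0<\delta_1$, the assumption $J\le\delta_1$ therefore holds on all of $[0,\tau_0]$, and
\begin{equation}\label{short}
A(\tau)+\int_0^\tau B+\cD(\tau)\lesssim E_0\qquad\text{for a.a. }\tau\le\tau_0 .
\end{equation}
By \eqref{vel}, $\iQ|\nabla\vv|^2\lesssim E_0^{1/2}$. By \eqref{pot},
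\[
\int_0^\tau(\pi-P)\,{\rm d}t=p(\tau)-p_0+\int_0^\tau(h+q_1+\nu\Div\vv)\,{\rm d}t,
\]
and the $L^{3/2}$ norm of the right-hand side is $\lesssim E_0^{1/4}$. This proves Theorem~\ref{Tstab} on $[0,\tau_0]$, with $\theta=1/2$.

\subsection{Iteration}\label{Siter}

By compactness of $[0,T]$, all the constants above, including $\tau_0$, can be chosen independently of the initial time. Pick $t_1\in(\tau_0/2,\tau_0)$ at which \eqref{short} holds, which is a Lebesgue point of $\vr\vu$, and for which $\pi(\{t_1\}\times\Omega)=0$. Subtracting \eqref{ei} at $t_1$ from \eqref{ei} at $\tau$, we see that the restriction of the solution to $[t_1,T)$ is a $\kappa_1$-solution with $\kappa_1=\max\{\kappa,\cD(t_1)\}$. By \eqref{short} and $\|\tilde Z\|_{L^1}\lesssim\|\tilde Z\|$, its initial distance from the strong solution is $\lesssim E_0^{1/2}$.

We can thus repeat the argument from $t_1$. The interval $[0,T)$ is covered after $n\le2T/\tau_0+1$ steps. For $\delta_0$ small enough this gives \eqref{stab} with $\theta=2^{-n}$. Theorems~\ref{Tstab} and~\ref{Tuniq} are proved. $\Box$

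\section{The limit $\ep\to0$ and examples}\label{Slim}

\subsection{Proof of Theorem \ref{Trate}}

We check that a bounded energy weak solution is a $\kappa$-solution with $\kappa=C\kappa_\ep$, where $C\ge1$. Since $0\le H_\ep(z)\lesssim\ep(1-z)^{1-\beta}$, we have
\[
\iO H_\ep(Z_0)+\int_{\Sin}H_\ep(Z_B)|\vu_B\cdot\vn|\lesssim\ep\kappa_\ep^{1-\beta}+\ep\lesssim\kappa_\ep .
\]
This gives \eqref{ei}. Next, $\pi=\pi_\ep(Z)$ is integrable, so $\pi_\eta\to\pi$ in $L^1_{\rm loc}$, while $Z_\eta\to Z$ a.e. The left-hand side of \eqref{compl} is therefore at most
\[
\int_{Q_T}\pi_\ep(Z)1_{\{1-Z\ge\kappa\}}\le\ep\kappa^{-\beta}|Q_T|\le\kappa
\]
if $C$ is large enough. Finally $E_0\lesssim\kappa_\ep$, and Theorem~\ref{Tstab} applies. $\Box$

\subsection{Proof of Proposition \ref{Pex}}

Let $x_n$ be the signed distance to $\Gamma(t)$, and put $\vn=\nabla x_n$. On $\Gamma$ prescribe analytic values of $\vU$, $P$ and ${\bf a}=\partial_\vn\vU$, subject to
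\[
Dx_n>0,\qquad P>0,\qquad \Div\vU=0 .
\]
The last condition only determines ${\bf a}\cdot\vn$.

For $x_n>0$ we take $r=Y=1$ and solve the momentum equation together with $\partial_\vn\Div\vU=0$. These equations can be solved for $\partial_\vn^2\vU$ and $\partial_\vn P$. The Cauchy--Kovalevskaya theorem gives an analytic solution near $\Gamma$, and this solution is divergence free.

For $x_n<0$ we take $P=0$ and $r=Y$. We solve the continuity and momentum equations with the same values of $\vU$ on $\Gamma$ and with
\[
Y=1,\qquad \partial_\vn\vU={\bf a}-\nu^{-1}P|_\Gamma\,\vn\qquad\text{on }\Gamma .
\]
Since $Dx_n\ne0$ and the Lam\'e operator is elliptic, these equations can be solved for $\partial_\vn Y$ and $\partial^2_\vn\vU$. The same theorem applies.

By construction, $Y$, $\vU$ and the normal stress $(\vS-P\mathbb I)\vn$ are continuous across $\Gamma$. The two pieces thus form a solution in the sense of distributions. The flux $F=P-\nu\Div\vU$ is continuous, piecewise analytic and positive near $\Gamma$. Let $\sigma$ solve $D\sigma=F$ with $\sigma=0$ on $\Gamma$. It is piecewise analytic with continuous first derivatives, and $\partial_\vn\sigma>0$. For $x_n<0$ it equals $\nu\log Y$, because both functions solve the same transport problem.

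Definition~\ref{Dstrong} is therefore satisfied in a thin neighbourhood $\Omega$ of $\Gamma(0)$ for a short time. If the Cauchy data and $\vw$ do not depend on $t$, neither does the solution. $\Box$

\begin{Remark}
The following example has both types of front and a boundary flux of either sign. Let $\Omega=\{1<|x|<4\}$, $r=Y=Y(|x|)>0$ and $\vU=x/(Y|x|^d)$, where $Y$ is continuous and piecewise smooth. Assume that
\begin{itemize}
\item $Y<1$ on $[1,2)$ and $Y'(2-)>0$;
\item $Y=1$ on $[2,3]$;
\item $Y'(3+)=0$ and $Y'<0$ on $(3,4]$.
\end{itemize}
Let $P$ decrease linearly on $[2,3]$ from $-\nu\Div\vU|_{|x|=2-}$ to $0$, and let it vanish elsewhere. Then $F=P-\nu\Div\vU$ is Lipschitz, and we obtain a stationary strong solution for the bounded field $\vw=\omega\vU+D\vU+\nabla F/Y$. It has a closing front at $|x|=2$ and a release front at $|x|=3$. The total flux has the sign of $Y(1)-Y(4)$.
\end{Remark}

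\begin{thebibliography}{99}\small
\bibitem{BPZ} D.~Bresch, C.~Perrin, E.~Zatorska. Singular limit of a Navier--Stokes system leading to a free/congested zones two-phase model. \emph{C. R. Math. Acad. Sci. Paris} 352 (2014), 685--690.
\bibitem{DP1} A.-L.~Dalibard, C.~Perrin. Existence and stability of partially congested propagation fronts in a one-dimensional Navier--Stokes model. arXiv:1902.02982.
\bibitem{DP2} A.-L.~Dalibard, C.~Perrin. Local and global well-posedness of one-dimensional free-congested equations. arXiv:2111.04349.
\bibitem{DMZ} P.~Degond, P.~Minakowski, E.~Zatorska. Transport of congestion in two-phase compressible/incompressible flows. \emph{Nonlinear Anal. Real World Appl.} 42 (2018), 485--510.
\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{FJN} E.~Feireisl, B.~J.~Jin, A.~Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.
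\bibitem{FLN} E.~Feireisl, Y.~Lu, A.~Novotn\'y. Weak-strong uniqueness for the compressible Navier--Stokes equations with a hard-sphere pressure law. \emph{Sci. China Math.} 61 (2018), 2003--2016.
\bibitem{FH} J.~Fischer, S.~Hensel. Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension. \emph{Arch. Ration. Mech. Anal.} 236 (2020), 967--1087.
\bibitem{Ga} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed. Springer, 2011.
\bibitem{KV} M.-J.~Kang, A.~Vasseur. Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system. \emph{J. Eur. Math. Soc.} 23 (2021), 585--638.
\bibitem{KNS} Y.-S.~Kwon, A.~Novotn\'y, V.~Satko. Dissipative solutions to compressible Navier--Stokes equations with general inflow-outflow data: existence, stability and weak strong uniqueness. arXiv:1905.02667.
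\bibitem{Li} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.
\bibitem{LM} P.-L.~Lions, N.~Masmoudi. On a free boundary barotropic model. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 373--410.
\bibitem{Pe} C.~Perrin. An overview on congestion phenomena in fluid equations. \emph{Journ\'ees \'equations aux d\'eriv\'ees partielles} (2018), Expos\'e no.~6.
\bibitem{PZ} C.~Perrin, E.~Zatorska. Free/congested two-phase model from weak solutions to multi-dimensional compressible Navier--Stokes equations. \emph{Comm. Partial Differential Equations} 40 (2015), 1558--1589.
\bibitem{PWZ} M.~Pokorn\'y, A.~Wr\'oblewska-Kami\'nska, E.~Zatorska. Two-phase compressible/incompressible Navier--Stokes system with inflow-outflow boundary conditions. arXiv:2202.03557.
\bibitem{Wo} J.~Wolf. On the local pressure of the Navier--Stokes equations and related systems. \emph{Adv. Differential Equations} 22 (2017), 305--338.
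\end{thebibliography}

\end{document}
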